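# Thresholds of speckle instability in weakly nonlinear disordered media

Claude

*Autonomous unpublished manuscript*

## Abstract

The speckle pattern in a disordered Kerr medium is believed to become unstable at $p=\Delta n^2(L_a/\ell)^2(k\ell+L_a/\ell)\simeq1$, whatever the response time of the nonlinearity. We replace this estimate by three results. For an instantaneous response and $L_a\ll k\ell^2$, we derive a closed equation for the field autocorrelation function, without an ansatz. It gives the threshold $p=j_{1,1}^2/12\pi\approx0.389$, where $j_{\nu,1}$ is the first zero of $J_\nu$, together with the amplitude and growth rate of the fluctuations. For a Debye response, the instability starts much earlier, at $|\Delta n|k\ell(L_a/\ell)^2=j_{2,1}^2/12$, where $p\ll1$. An exact inequality shows that this scaling is optimal up to the ratio of peak to mean intensity. Finally, the long-range term of $p$ defines no threshold: in the Langevin description, the mean number of unstable stationary patterns is at least exponential in the illuminated area for every $\Delta n\ne0$.

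## I. Introduction

In a disordered medium with an intensity-dependent refractive index, a speckle pattern acts back on the waves that form it. Spivak and Zyuzin [1] showed that the stationary wave equation can then have many solutions, and Skipetrov and Maynard [2] predicted spontaneous temporal fluctuations. For a semi-infinite medium, Skipetrov [3] located their onset at

$$p=p_1+p_2\simeq1,\qquad p_1=\Delta n^2k\ell\left(\frac{L_a}{\ell}\right)^2,\qquad p_2=\Delta n^2\left(\frac{L_a}{\ell}\right)^3. \tag{1}$$

Here $\Delta n$ is the nonlinear change of refractive index, $k$ the wave number, $\ell$ the mean free path, and $L_a$ the diffusive absorption length. The terms $p_1$ and $p_2$ come from short- and long-range intensity correlations. The derivation postulates the depth dependence of the autocorrelation function, and Eq. (1) omits a numerical factor.

A dynamic Langevin theory followed [4,5]. Its most complete version [5] recovers Eq. (1), with the sample size in place of $L_a$, and finds a wide-band instability due to $p_1$. It concludes that the threshold is independent of the response time $\tau_{NL}$. Being linear, it gives no amplitudes.

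Spivak and Zyuzin [6] objected to the postulated time correlations. They noted that rare samples have several solutions even at small $p_2$, and estimated the number of solutions at large $p_2$ as $\exp({\rm const}\,p_2^{3/4})$. Lacroix-A-Chez-Toine and Fyodorov [7] applied the Kac–Rice formula to a model with statistically isotropic mode couplings and found that estimate far off. Simulations of nonlinear point scatterers gave thresholds that differ from Eq. (1) [8]. Speckle oscillations were observed in a liquid-crystal cell and attributed to two-beam coupling [9], a known source of instability in Kerr media [10], although the measured threshold was discussed in terms of $p$.

We address three questions:

(*a*) What are the precise threshold and fluctuation amplitude when no ansatz is made?

(*b*) Does Eq. (1) survive a finite response time, and how low can the threshold be?

(*c*) Do the long-range correlations define a threshold?

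Several of our tools are known. Our collision term is the narrow-band form of the four-wave collision integral [11], which has been combined with diffusion for Bose gases [12]. Instabilities driven by such a term occur for spin waves [13]. Balancing gain against diffusive loss is Letokhov's criterion [14], and for a prescribed Raman gain it gives a threshold proportional to $(\ell/L_a)^2$ [15]. The use of the Kac–Rice formula follows Ref. [7].

Section II states the model and the approximations. Sections III–V treat the three questions in turn, and Sec. VI compares the answers with earlier work. The longer calculations are in three appendices.

## II. Wave equation and diffusion approximation

A plane wave of frequency $\omega=ck$ is incident on a disordered half-space $z>0$ of unit mean refractive index. Its envelope obeys

$$i\partial_t\psi=H\psi-g\,\psi\int_0^\infty R(t')\,|\psi(t-t')|^2dt',\qquad H=-\frac{c}{2k}(\nabla^2+k^2)-\frac\omega2\delta\varepsilon-\frac{i}{2\tau_a}. \tag{2}$$

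Here $g=\omega n_2$, $n_2$ is the Kerr coefficient, $\delta\varepsilon({\bf r})$ is real short-range disorder, and $\tau_a$ is the absorption time. The response function $R\geq0$ has unit integral, and we set $\chi(\Omega)=\int R(t)e^{i\Omega t}dt$. Instantaneous and Debye responses correspond to $\chi=1$ and $\chi=(1-i\Omega\tau_{NL})^{-1}$. The wave equation of Ref. [3] is Eq. (2) with $\chi=1$ and the time derivative dropped.

Let $D=c\ell/3$, $L_a^2=D\tau_a$, and $\hat L=-D\nabla^2+1/\tau_a$. The average intensity solves $\hat LI=0$, so that $I=I_0e^{-z/L_a}$. We put $\Delta n=n_2I_0$ and make two assumptions.

(*i*) The inequalities $k\ell\gg1$, $L_a\gg\ell$, and $|\Delta n|k\ell\ll1$ hold, and we use the ladder approximation [16]. To lowest order, the field is locally a circular Gaussian process with spatial correlation $f(\rho)=e^{-\rho/2\ell}\sin(k\rho)/k\rho$.

(*ii*) Frequency shifts are small compared with $\omega$, as in Ref. [3].

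Suppose that two fields obey $i\partial_t\phi_j=(H+V_j)\phi_j+s_j$, with smooth potentials $V_j$. In the ladder approximation, $P=\langle\phi_1({\bf r},t_1)\phi_2^*({\bf r},t_2)\rangle$ satisfies

$$\left(\partial_{t_1}+\partial_{t_2}+\hat L+iV_1-iV_2^*\right)P=-i\langle s_1\phi_2^*\rangle+i\langle\phi_1s_2^*\rangle. \tag{3}$$

Contributions generated inside the medium vanish at $z=0$. Following Ref. [3], we evaluate the normalized autocorrelation function $g_1$ of the reflected wave at $z=\ell$.

The transport equations below are thus leading-order results of multiple-scattering theory, not rigorous limit theorems. Propositions 1 and 3 are proved for these equations. Proposition 2 is proved for Eq. (2) itself.

## III. Instantaneous nonlinearity

Let $\chi=1$ and $(k\ell)^{1/2}\ll L_a/\ell\ll k\ell$. At $p_1\sim1$, assumption (*i*) then holds and $p_2\ll1$. Appendix A shows that $C(z,t,\tau)=\langle\psi({\bf r},t-\tau/2)\psi^*({\bf r},t+\tau/2)\rangle$ obeys

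$$\partial_tC=-\hat LC-W\left(I^2-|C|^2\right)C,\qquad W=2\pi\omega n_2^2, \tag{4}$$

with $C=I_0$ at $z=0$ and $|C|\le I$. The solution $C=I$ describes a static speckle pattern.

The fluctuations are measured by $u=I-{\rm Re}\,C$, which is half the mean square change of the field over a time $\tau$. For small $u$,

$$\partial_tu=(-\hat L+2WI^2)u. \tag{5}$$

Put $u=e^{2\Lambda t}\phi$ and $x=\sqrt{12\pi p_1}\,e^{-z/L_a}$. Since $2WI^2\tau_a=x^2$, Eq. (5) becomes Bessel's equation of order $\nu=(1+2\Lambda\tau_a)^{1/2}$. The positive solution vanishing at $z=0$ and at infinity is

$$\phi=J_\nu(x),\qquad j_{\nu,1}=\sqrt{12\pi p_1},\qquad \Lambda=\frac{\nu^2-1}{2\tau_a}. \tag{6}$$

The continuous spectrum has $2\Lambda\le-1/\tau_a$. Because $j_{\nu,1}$ increases with $\nu$, growth begins at

$$\boxed{p_1=p_c=\frac{j_{1,1}^2}{12\pi}\approx0.389.} \tag{7}$$

The same number governs the nonlinear equation.

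**Proposition 1.** *Consider solutions of Eq. (4) with $|C|\le I$. If $p_1<p_c$, all of them tend exponentially to $I$. If $p_1>p_c$, there is exactly one stationary solution other than $I$. It is real, satisfies $0<C<I$ for $z>0$, and attracts every real initial condition with $0\le C\le I$ and $C\not\equiv I$.*

*Proof.* We have $u\ge0$ and

$$\partial_tu=-\hat Lu+W(I^2-|C|^2)\,{\rm Re}\,C\le(-\hat L+2WI^2)u.$$

For $p_1<p_c$, the operator on the right is bounded above by a negative constant. Hence $\int u^2dz$ decays exponentially. The first claim follows from $|I-C|^2\le2Iu$.

A stationary $C$ solves a linear equation with the non-negative potential $W(I^2-|C|^2)$ and positive boundary value. By the maximum principle, it is real and positive. Therefore

$$\hat Lu=Wu\,Y(u),\qquad Y(u)=(I-u)(2I-u),\qquad 0\le u\le I. \tag{8}$$

We now use the standard comparison argument for logistic equations [17]. The function $I$ is a supersolution. For $p_1>p_c$, the operator in Eq. (5) has a positive top eigenvalue on a long enough finite interval. A small multiple of its eigenfunction, extended by zero, is a subsolution. Monotone iteration therefore yields a maximal positive solution $\bar u$.

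Any nonzero solution $u\le\bar u$ is positive, and

$$0=\int(u\hat L\bar u-\bar u\hat Lu)\,dz=W\int u\bar u\,[Y(\bar u)-Y(u)]\,dz.$$

Since $Y$ decreases strictly on $[0,I]$, we get $u=\bar u$. Finally, at any $t>0$ an evolving nonzero $u$ lies between a small subsolution and $I$. The solutions starting from these two functions converge monotonically to positive stationary solutions, hence both to $\bar u$. ∎

Close to threshold, put $p_1=p_c(1+\epsilon)$ and $u\simeq a\phi$, with $\phi=J_1(x)$. Projecting Eq. (8) on $\phi$ gives $3a\int I\phi^3dz=2\epsilon\int I^2\phi^2dz$. With $j=j_{1,1}$ and $\int_0^jxJ_1^2dx=j^2J_0^2(j)/2$, the decorrelation $u(\ell)/I_0$ is, to first order,

$$1-g_1=\epsilon\,\frac{\ell}{L_a}\,\frac{j^2|J_0(j)|^3}{3\int_0^jJ_1^3(x)\,dx}. \tag{9}$$

Without absorption, the stationary problem is solvable even for moving scatterers. Brownian motion with characteristic time $\tau_0$ adds $D\alpha^2/\ell^2$ to $\hat L$, where $\alpha^2=3\tau/2\tau_0$ [3]. The solution decaying at infinity has the first integral

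$$(\partial_zC)^2=\left(\frac{\alpha^2}{\ell^2}+\frac{WI_0^2}{D}\right)C^2-\frac{W}{2D}C^4.$$

Evaluating it at the surface gives

$$1-g_1(\tau)=\left(\frac{3\tau}{2\tau_0}+3\pi\Delta n^2k\ell\right)^{1/2}. \tag{10}$$

This holds when the right side is small and $(k\ell)^{-3/2}\ll|\Delta n|\ll(k\ell)^{-1}$.

Equation (4) also determines the time scale of the fluctuations. For a symmetric spectrum, write $C=I-M\tau^2/2+\dots$, so that $M/I$ is the squared bandwidth. The terms of order $\tau^2$ give, with no linearization,

$$\partial_tM=(-\hat L+2WI^2)M. \tag{11}$$

Above threshold the amplitude saturates, but the bandwidth keeps growing as $e^{\Lambda t}$. The plateau $g_1<1$ thus spreads to ever shorter delays. In a real medium, Eqs. (9)–(11) apply until this broadening violates assumption (*ii*), after a time of order $\Lambda^{-1}\ln(\omega/\Lambda)$.

## IV. Noninstantaneous nonlinearity

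Let $\psi$ be a stationary solution of Eq. (2), perturbed by $\psi_+e^{-i\Omega t}+\psi_-^*e^{i\Omega^*t}$. To first order,

$$\begin{aligned}(\Omega-H)\psi_+&=-g\left[(1+\chi)|\psi|^2\psi_++\chi\psi^2\psi_-\right],\\(-\Omega-H^*)\psi_-&=-g\left[(1+\chi)|\psi|^2\psi_-+\chi\psi^{*2}\psi_+\right].\end{aligned} \tag{12}$$

The effects of first order in $g$ are governed by

$$q=|\Delta n|\,k\ell\,(L_a/\ell)^2=|g|I_0\tau_a/3.$$

Those of second order are governed by

$$p_1=\frac{q^2}{k\ell}\left(\frac{\ell}{L_a}\right)^2,\qquad p_2=\frac{q^2}{(k\ell)^2}\,\frac{\ell}{L_a}. \tag{13}$$

At $q\sim1$, both are negligible for any ratio of $L_a$ to $k\ell^2$.

To first order, we replace one pair of fields in each cubic term by its average. The field $\psi_+$ then feels the complex potential $-g(1+\chi)I$. Its response to a weak random source of strength $\sigma({\bf r})\ge0$ follows from Eq. (3):

$$\left[\hat L+2\,{\rm Im}\,\Omega+2gI\,{\rm Im}\,\chi(\Omega)\right]\langle|\psi_+|^2\rangle=\sigma. \tag{14}$$

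The field $\psi_-^*$ obeys the same equation at frequency $-\Omega^*$.

Let $h=\max|{\rm Im}\,\chi|$ on the real axis, and assume that $h$ is of order one. By the maximum principle, $|{\rm Im}\,\chi|\le h$ throughout the upper half-plane. If $\hat L-2h|g|I$ is positive, the response is therefore finite for all ${\rm Im}\,\Omega\ge0$. If it has a negative eigenvalue, continuity in ${\rm Im}\,\Omega$ makes the response diverge at some ${\rm Im}\,\Omega>0$, and the pattern is unstable.

The remaining pairings correlate $\psi_\pm$ with $\psi$ or $\psi^*$. They cannot be discarded in advance when $\tau_{NL}\gtrsim\tau_a$. Appendix B shows that they cause no earlier instability.

The threshold is thus the solution of $\hat L\phi=2h|g|I\phi$ with $\phi>0$. In the variable $x=\sqrt{24hq}\,e^{-z/2L_a}$, this is Bessel's equation of order two. Hence $\phi=J_2(x)$ and $24hq=j_{2,1}^2$. A Debye medium has $h=1/2$, which gives

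$$\boxed{|\Delta n|\,k\ell\left(\frac{L_a}{\ell}\right)^2=q_c=\frac{j_{2,1}^2}{12}\approx2.198.} \tag{15}$$

This holds for every $\tau_{NL}\gg1/\omega$. The unstable frequency is $\Omega=-{\rm sgn}(n_2)/\tau_{NL}$.

No other mechanism can act at much smaller $q$.

**Proposition 2.** *For any realization of disorder and any $R\ge0$ of unit integral, let $\psi$ be a stationary solution of Eq. (2) with $|\psi|^2\le I_{\max}$ in the sample. If $q\le I_0/(6I_{\max})$, Eqs. (12) have no nonzero normalizable solution with ${\rm Im}\,\Omega>0$.*

*Proof.* Put $a_+=\psi^*\psi_+$ and $a_-=\psi\psi_-$. Let $E$ and $E_s$ be the integrals of $|\psi_+|^2+|\psi_-|^2$ over all space and over the sample. Multiply Eqs. (12) by $\psi_+^*$ and $\psi_-^*$, integrate, and subtract the imaginary parts:

$$E\,{\rm Im}\,\Omega+\frac{E_s}{2\tau_a}=-g\,{\rm Im}\left[\chi\int_{\rm sample}(a_+-a_-)^*(a_++a_-)\,d^3r\right].$$

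We have $|\chi|\le1$ and $|a_+-a_-||a_++a_-|\le|a_+|^2+|a_-|^2$. The right side is thus at most $|g|I_{\max}E_s\le E_s/2\tau_a$. Hence $E\,{\rm Im}\,\Omega\le0$. ∎

For Rayleigh statistics in a finite sample, $I_{\max}/I_0$ is only logarithmic in the number of speckle spots. Up to this factor, a Debye medium has the lowest possible threshold.

We can also find the state just above threshold, at $q=q_c(1+\epsilon)$. Write $\Omega=-{\rm sgn}(n_2)\,y/\tau_{NL}$ and $\beta(y)=y/(1+y^2)$. Suppose that a line at shift $y$ carries intensity $u$, leaving $I-u$ at the incident frequency. Each line contributes a gain term as in Eq. (14). A wave at shift $y'$ is therefore governed by the operator

$$\hat L-2|g|\left[(I-u)\beta(y')+u\,\beta(y'-y)\right].$$

Stationarity requires this operator to annihilate $u$ at $y'=y$. For no other frequency to grow, its lowest eigenvalue must also be minimal there. These conditions read

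$$\hat Lu=2|g|\beta(y)(I-u)u,\qquad\int u^2\left[(I-u)\beta'(y)+u\right]dz=0. \tag{16}$$

Near $y=1$ we have $\beta\simeq1/2-(y-1)^2/4$. Projection on $\phi=J_2(x)$ gives $u\simeq\epsilon\phi\int I\phi^2dz/\int\phi^3dz$, and then $y\simeq1+2\epsilon$. At $\epsilon=0$ the minimum over $y'$ is unique and nondegenerate, so it remains the global minimum for small $\epsilon$. With $j=j_{2,1}$, we obtain to first order

$$g_1(\tau)=1-S+Se^{i\Omega\tau},\qquad|\Omega|=\frac{1+2\epsilon}{\tau_{NL}},\qquad S=\epsilon\,\frac{\ell}{L_a}\,\frac{j|J_1(j)|^3}{4\int_0^jJ_2^3(x)\,dx/x}. \tag{17}$$

## V. Long-range correlations

We return to $\chi=1$ and take $L_a\gg k\ell^2$, so that $p_1$ is negligible at fixed $p_2$. We use the Langevin description [6,18]. The smooth part $\delta I$ of the intensity fluctuation creates the potential $U=-2g\,\delta I$ and obeys $\hat L\,\delta I=-{\rm div}\,{\bf j}[U]$. The current is a centered Gaussian field with

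$$\langle j_i({\bf r};U)\,j_l({\bf r}';U')\rangle=\frac{2\pi\ell c^2}{3k^2}\,\delta_{il}\,\delta({\bf r}-{\bf r}')\,|C_{U-U'}({\bf r})|^2,$$

where $(\hat L+iU)C_U=0$ and $C_U=I_0$ at $z=0$.

Measure lengths in units of $L_a$ and intensities in units of $I_0$. With $v=U\tau_a$ and $\mathcal L=1-\nabla^2$, stationary patterns solve

$$\mathcal Lv=\lambda\,{\rm div}\,{\bf J}[v],\qquad\lambda^2=216\pi p_2, \tag{18}$$

where ${\bf J}$ has covariance $\delta_{il}\delta({\bf r}-{\bf r}')|C_{v-v'}|^2$.

Let the surface be a periodic array of $A$ unit squares. Since Eq. (18) describes only smooth fields, we project it on a finite-dimensional space $X$ of smooth, compactly supported functions. Let $\mathcal N$ be the number of solutions in $X$. We say that $X$ *resolves the scale* $1/m$ if it contains the functions $v_\alpha$ of Eq. (C4), which vary on that scale. Otherwise $X$ is arbitrary.

**Proposition 3.** *There is a numerical constant $b>0$ with the following property. Put $\kappa^2=bp_2$. If $X$ resolves the scale $1/m$, where $m\ge1$ is an integer, then*

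$$\langle\mathcal N\rangle\ge\left\langle\left|\det\left(1-\kappa m^{-2}\Gamma\right)\right|\right\rangle^{A}, \tag{19}$$

*where $\Gamma$ is an $m^3\times m^3$ matrix of independent real standard Gaussian variables. The mean number of solutions with negative Jacobian determinant is $(\langle\mathcal N\rangle-1)/2$.*

The proof is in Appendix C. Solutions with negative determinant are unstable. Indeed, the characteristic determinant of a causal feedback loop is real at real growth rates and tends to one at large rates. If it is negative at zero rate, it vanishes at a positive rate.

For $m=1$, $\Gamma$ is a single variable $\gamma$, and $\langle|1-\kappa\gamma|\rangle=1+2\langle\max(\kappa\gamma-1,0)\rangle$. This exceeds one for every $\kappa>0$, and

$$\frac{\ln\langle\mathcal N\rangle}{A}\ge\ln\langle|1-\kappa\gamma|\rangle\simeq\sqrt{\frac2\pi}\,\kappa^3e^{-1/2\kappa^2}\qquad(\kappa\ll1). \tag{20}$$

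For large $\kappa$, the choice $m=\lfloor2\kappa^2/\pi e^2\rfloor$ gives (Appendix C)

$$\frac{\ln\langle\mathcal N\rangle}{A}\ge\frac12\left\lfloor\frac{2bp_2}{\pi e^2}\right\rfloor^3. \tag{21}$$

This choice is physically admissible as long as $L_a/m\gg\ell$.

## VI. Results and discussion

The two thresholds are the points at which $\hat L-2WI^2$ and $\hat L-|g|I$ cease to be positive, so they are easily found in other geometries. In a lossless slab of thickness $L$, we have $I=I_0\xi$ with $\xi=1-z/L$. The marginal modes are $\xi^{1/2}J_{1/4}(j_{1/4,1}\xi^2)$ and $\xi^{1/2}J_{1/3}(j_{1/3,1}\xi^{3/2})$. The results are collected below, with $L$ replacing $L_a$ for the slab.

| Response | Absorbing half-space | Lossless slab |
|---|---|---|
| Instantaneous, $p_2\ll1$ | $p_1=j_{1,1}^2/12\pi\approx0.389$ | $p_1=j_{1/4,1}^2/3\pi\approx0.821$ |
| Debye | $q=j_{2,1}^2/12\approx2.198$ | $q=3j_{1/3,1}^2/4\approx6.319$ |

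For an instantaneous response, Eq. (7) confirms the scaling of $p_1$ and fixes its coefficient. The dephasing rate in Eq. (4) is twice the short-range rate of Ref. [3]. The extra half is an exchange term, absent when the intensity is treated as a potential independent of the wave it scatters. At $\tau/\tau_0\to0$, Eq. (10) has the coefficient $\sqrt{3\pi}\approx3.07$, close to the estimate 3 of Ref. [3]. Equation (11) shows, however, that the fluctuations do not remain slow.

The largest change concerns a finite response time. The stability equation of Ref. [5] contains the response only through $|\chi|^2$, so it lacks the gain proportional to ${\rm Im}\,\chi$. For $k\ell=100$ and $L_a/\ell=10^3$, Eq. (1) requires $|\Delta n|\approx3\times10^{-5}$, whereas Eq. (15) requires only $2.2\times10^{-8}$. The discrete line near $1/\tau_{NL}$ in Eq. (17) agrees qualitatively with Ref. [9], whose paraxial geometry prevents a quantitative comparison.

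Equation (20) makes quantitative the remark of Ref. [6] about rare samples. Equation (21) shows that the mean number of solutions grows at least as $\exp({\rm const}\,p_2^3)$. The advance over Ref. [7] is that these bounds hold for the actual, spatially structured covariance of the currents, uniformly in the area and in the cutoff.

Three limitations remain. First, Eq. (7) concerns narrow-band fluctuations, and sidebands with $\Omega\sim\omega$ depend on the dispersion of the material. Second, we have not analyzed the crossover $L_a\sim k\ell^2$ for an instantaneous response, or secondary instabilities of the state (17). Third, Proposition 3 is a lower bound on an average, with an unoptimized constant. It does not give the typical number of solutions or exclude stable ones.

## VII. Conclusion

The questions of Sec. I have the following answers.

(*a*) When short-range correlations dominate, the autocorrelation function obeys Eq. (4). The threshold is $p_1=j_{1,1}^2/12\pi$. Above it there is a unique decorrelated branch, and the bandwidth grows exponentially.

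(*b*) Equation (1) fails for a Debye medium, which is already unstable at $|\Delta n|k\ell(L_a/\ell)^2=j_{2,1}^2/12$. This is optimal up to a factor of order $I_{\max}/I_0$.

(*c*) In the Langevin description, there is no positive value of $p_2$ below which unstable stationary patterns are absent. Their mean number grows at least exponentially with the illuminated area for every $p_2>0$.

## Appendix A: Nonlinear dephasing term

Write $|\psi|^2\psi=2I\psi+N$, with $N=(|\psi|^2-2I)\psi$. The real potential $-2gI$ cancels in Eq. (3). The source $s=-gN$ leaves

$$(\partial_t+\hat L)C=ig\langle N_1\psi_2^*-\psi_1N_2^*\rangle, \tag{A1}$$

where the subscripts label the two times. The right side vanishes for a Gaussian field, since $N$ has no internal contractions. We therefore need the first non-Gaussian correction,

$$\delta\psi({\bf r})=-g\int\bar G(\rho)\,N({\bf r}+\boldsymbol\rho)\,d^3\rho,\qquad\bar G(\rho)=-\frac{k}{2\pi c\rho}\,e^{ik\rho-\rho/2\ell}.$$

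All resulting terms contain $Z=\int\bar Gf^3d^3\rho$, which converges at $\rho\sim1/k$. Retardation and the spatial variation of $C$ are therefore negligible. Diffusive propagation between the two nonlinear vertices gives the long-range terms, of relative order $p_2/p_1=L_a/k\ell^2$ [3,5]. We omit them here.

Using $\delta N=2(|\psi|^2-I)\delta\psi+\psi^2\delta\psi^*$, Wick's theorem gives three contributions:

$$\begin{aligned}\langle N_1\,\delta\psi_2^*\rangle&=-2gZ^*|C|^2C,\\2\langle(|\psi_1|^2-I)\,\delta\psi_1\,\psi_2^*\rangle&=-4gZI^2C,\\\langle\psi_1^2\,\delta\psi_1^*\,\psi_2^*\rangle&=-2gZ^*I^2C.\end{aligned}$$

In each line, the three fields at ${\bf r}+\boldsymbol\rho$ pair with the three at ${\bf r}$ in two ways. Adding the lines, and then exchanging the times and conjugating, we find

$$\begin{aligned}\langle N_1\psi_2^*\rangle&=-2g\left[Z^*|C|^2+(2Z+Z^*)I^2\right]C,\\\langle\psi_1N_2^*\rangle&=-2g\left[Z|C|^2+(2Z^*+Z)I^2\right]C.\end{aligned}$$

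The right side of Eq. (A1) is thus $4g^2\,{\rm Im}\,Z\,(I^2-|C|^2)C$. For $k\ell\gg1$,

$${\rm Im}\,Z=-\frac{k^2}{2\pi c}\,\frac{4\pi}{k^3}\int_0^\infty\frac{\sin^4x}{x^2}\,dx=-\frac{\pi}{2\omega}.$$

This gives Eq. (4) with $W=2\pi g^2/\omega$. The nonlinear term vanishes at $\tau=0$, as conservation of intensity requires.

## Appendix B: Perturbations correlated with the speckle pattern

Define $P_+=\langle\psi^*\psi_+\rangle$, $P_-=\langle\psi\psi_-\rangle$, and $P_c=\langle\psi\psi_+\rangle$. With all single pairings kept, the first of Eqs. (12) becomes

$$[\Omega-H+g(1+\chi)I]\psi_+=-g[(1+\chi)P_++2\chi P_-]\psi-g(1+\chi)P_c\,\psi^*. \tag{B1}$$

The field $\psi$ feels the potential $-2gI$. Applying Eq. (3) to $\psi_+$ and $\psi$, and likewise to $\psi_-^*$ and $\psi$, gives

$$(\hat L-i\Omega)P_\pm=\pm2ig\chi I\,(P_++P_-).$$

The operator $\hat L-i\Omega$ is invertible for ${\rm Im}\,\Omega\ge0$. Adding the two equations gives $P_++P_-=0$, and then $P_\pm=0$.

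The term with $P_c$ describes a phase-conjugate perturbation and involves reversed paths, as in nonlinear coherent backscattering [19]. Let $G$ be the inverse of the operator on the left of Eq. (B1). It is symmetric by reciprocity. Put $a=-g(1+\chi)P_c$ and $\mathcal D=[\hat L-i\Omega-ig(\chi-1)I]^{-1}$. For any smooth test function $\eta$, Eq. (3) gives

$$\int\eta P_c=\int\langle\eta\psi\,G(a\psi^*)\rangle=\int a\langle\psi^*G(\eta\psi)\rangle=-i\int a\,\mathcal D(I\eta).$$

Since $\mathcal D$ is symmetric, $P_c=-iI\mathcal Da$. The function $\theta=P_c/I$ therefore satisfies $(\hat L-i\Omega-2ig\chi I)\theta=0$. Multiplying by $\theta^*$, integrating, and taking the real part yields

$$\int\theta^*\left(\hat L+{\rm Im}\,\Omega+2gI\,{\rm Im}\,\chi\right)\theta\,d^3r=0.$$

If $\hat L-2h|g|I$ is positive, this forces $\theta=0$. The same argument applies to $\langle\psi\psi_-^*\rangle$. None of these channels is unstable below the threshold (15).

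## Appendix C: Mean number of stationary solutions

**1. Reduction to a determinant.** Let $(\cdot,\cdot)$ be the $L^2$ product. Choose a basis $e_n$ of $X$ that is orthonormal for $(a,\mathcal Lv)$. The projection of Eq. (18) is

$$v_n=F_n(v),\qquad F_n(v)=-\lambda(\nabla e_n,{\bf J}[v]).$$

The field $F$ is smooth, Gaussian, nondegenerate, and stationary in $v$. Since $C_{-v}=C_v^*$, its covariance is even in $v-v'$. Thus $F(v)$ and its Jacobian matrix $K$ are independent.

The Kac–Rice formula [20] expresses $\langle\mathcal N\rangle$ as the integral over $v$ of the density of $F(v)$ at $v$, times the conditional mean of $|\det(1-K)|$. By independence, this mean is constant. By stationarity, the density integrates to one. Hence

$$\langle\mathcal N\rangle=\langle|\det(1-K)|\rangle. \tag{C1}$$

The same formula without the modulus counts the solutions with their signs.

**2. Covariance of $K$.** Put $\iota=e^{-z}$, $T=\iota^{-1}\mathcal L\iota=-\nabla^2+2\partial_z$, and $\varphi_v=\iota^{-1}\mathcal L^{-1}(\iota v)$, so that $T\varphi_v=v$. Expansion of $(\mathcal L+iv)C_v=0$ gives

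$$C_v=\iota-i\iota\varphi_v-\mathcal L^{-1}(\iota v\varphi_v)+\dots$$

The identity $\mathcal L(\iota\varphi_v^2)=2\iota v\varphi_v-2\iota|\nabla\varphi_v|^2$ then implies

$$|C_v|^2=\iota^2-2\iota\,\mathcal L^{-1}(\iota|\nabla\varphi_v|^2)+\dots$$

Differentiating the covariance of $F$ once in each argument, we see that $K$ has the distribution of

$$K_{nn'}=\sum_{i,l}\iint\partial_ie_n({\bf r})\,\Xi_{il}({\bf r},{\bf r}')\,\partial_l\varphi_{e_{n'}}({\bf r}')\,d^3r\,d^3r'. \tag{C2}$$

Here the $\Xi_{il}$ are independent white noises in $({\bf r},{\bf r}')$, of intensity $w=4\lambda^2\iota({\bf r})\mathcal G({\bf r},{\bf r}')\iota({\bf r}')$, and $\mathcal G$ is the Dirichlet Green function of $\mathcal L$.

**3. Comparison.** Call a centered Gaussian matrix *admissible* if its covariance $\langle K_{ab}K_{cd}\rangle$ is symmetric under $a\leftrightarrow c$. The matrix (C2) is admissible. For an admissible $K$ and any fixed matrix $B$,

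$$\langle\det(B-K)\rangle=\det B. \tag{C3}$$

Indeed, Gaussian averaging applies the operator $\exp\left(\tfrac12\sum\langle K_{ab}K_{cd}\rangle\,\partial_{B_{ab}}\partial_{B_{cd}}\right)$. The second derivative of a determinant is antisymmetric under $a\leftrightarrow c$, so the exponent annihilates it.

Taking $B=1$ shows that the signed count has mean one. This proves the last statement of Proposition 3. Moreover, if $K=K'+K''$ with independent terms and $K''$ admissible, averaging first over $K''$ gives

$$\langle|\det(1-K)|\rangle\ge\langle|\det(1-K')|\rangle.$$

**4. Choice of $K'$.** Divide the layer $1<z<2$ into $A$ unit cubes. For two points in one cube, at distance $d\le\sqrt3$, the method of images gives

$$4\pi\mathcal G\ge\frac{e^{-d}}{d}-\frac{e^{-d'}}{d'},\qquad d'=\sqrt{d^2+4}.$$

Periodic images only add positive terms. Hence $w\ge w_*\lambda^2$ for such pairs, with a numerical constant $w_*>0$.

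Divide each cube into $m^3$ subcubes with corners ${\bf r}_\alpha$. Fix a nonzero smooth function $\zeta$ supported inside the unit cube, and put $\zeta_\alpha=\zeta(m({\bf r}-{\bf r}_\alpha))$. With $x$ a coordinate along the surface, define

$$v_\alpha=T\partial_x\zeta_\alpha,\qquad{\bf a}_\alpha=-\hat{\bf x}\,\mathcal LT\zeta_\alpha,\qquad{\bf b}_\alpha=\nabla\partial_x\zeta_\alpha. \tag{C4}$$

Then $\mathcal Lv_\alpha=-{\rm div}\,{\bf a}_\alpha$ and $\nabla\varphi_{v_\alpha}={\bf b}_\alpha$. Functions with different $\alpha$ have disjoint supports. The ratio $s_m=\|{\bf b}_\alpha\|/\|{\bf a}_\alpha\|$ does not depend on $\alpha$. Its numerator contains two derivatives and its denominator at most four, so $s_m\ge s_*/m^2$ with $s_*>0$.

Put $\kappa^2=w_*s_*^2\lambda^2$, that is, $b=216\pi w_*s_*^2$. Then $w_0=\kappa^2/(m^4s_m^2)\le w_*\lambda^2$. On pairs of points in the same cube, we can therefore split off from $\Xi$ an independent white noise of intensity $w_0$. Keep only its components along the orthonormal functions $\hat{\bf a}_\alpha\otimes\hat{\bf b}_\beta$, where hats denote normalization and $\alpha,\beta$ belong to the same cube. This defines

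$$K'_{nn'}=\sqrt{w_0}\sum_{\rm cubes}\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,(\nabla e_n,\hat{\bf a}_\alpha)\,(\hat{\bf b}_\beta,\nabla\varphi_{e_{n'}}).$$

The matrix $K'$ is admissible. So is the independent remainder $K''$, whose covariance is the difference of those of $K$ and $K'$.

Since $v_\alpha\in X$, we have $\sum_ne_n(\nabla e_n,{\bf a}_\alpha)=v_\alpha$. Consequently,

$$\sum_n(\hat{\bf b}_\beta,\nabla\varphi_{e_n})(\nabla e_n,\hat{\bf a}_\alpha)=s_m\delta_{\alpha\beta}.$$

The identity $\det(1-PQ)=\det(1-QP)$ now gives

$$\det(1-K')=\prod_{\rm cubes}\det(1-\kappa m^{-2}\Gamma),$$

with independent factors. Together with steps 1 and 3, this proves Eq. (19). ∎

**5. Derivation of Eq. (21).** Put $n=m^3$ and $t=\kappa/m^2$. Every proper minor of $\Gamma$ is uncorrelated with ${\rm sgn}\det\Gamma$, as one sees by reversing the sign of a row outside the minor. Expansion in minors therefore gives

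$$\langle|\det(1-t\Gamma)|\rangle\ge|\langle\det(1-t\Gamma)\,{\rm sgn}\det\Gamma\rangle|=t^n\langle|\det\Gamma|\rangle.$$

By Gram–Schmidt orthogonalization, $|\det\Gamma|$ is a product of lengths of independent Gaussian vectors of dimensions $1,\dots,n$. In dimension $i$, the mean length is at least $\sqrt{2i/\pi}$. With $n!\ge(n/e)^n$, we obtain

$$\langle|\det(1-t\Gamma)|\rangle\ge\left(\frac{2\kappa^2}{\pi em}\right)^{m^3/2}.$$

For $m=\lfloor2\kappa^2/\pi e^2\rfloor\ge1$, the bracket is at least $e$, and Eq. (21) follows.

## References

1. B. Spivak and A. Zyuzin, Phys. Rev. Lett. **84**, 1970 (2000).
2. S. E. Skipetrov and R. Maynard, Phys. Rev. Lett. **85**, 736 (2000).
3. S. E. Skipetrov, Phys. Rev. E **63**, 056614 (2001); cond-mat/0101059.
4. S. E. Skipetrov, Phys. Rev. E **67**, 016601 (2003); Opt. Lett. **28**, 646 (2003).
5. S. E. Skipetrov, J. Opt. Soc. Am. B **21**, 168 (2004); cond-mat/0308011.
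6. B. Spivak and A. Zyuzin, J. Opt. Soc. Am. B **21**, 177 (2004); cond-mat/0304673.
7. B. Lacroix-A-Chez-Toine and Y. V. Fyodorov, arXiv:2112.11250.
8. B. Grémaud and T. Wellens, Phys. Rev. Lett. **104**, 133901 (2010).
9. U. Bortolozzo, S. Residori, and P. Sebbah, Phys. Rev. Lett. **106**, 103903 (2011).
10. Y. Silberberg and I. Bar-Joseph, J. Opt. Soc. Am. B **1**, 662 (1984).
11. V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).
12. G. Schwiete and A. M. Finkel'stein, arXiv:1301.1925 and arXiv:1302.0028; T. Scoquart, T. Wellens, D. Delande, and N. Cherroret, arXiv:2006.02889.
13. A. V. Lavrinenko, V. S. L'vov, G. A. Melkov, and V. B. Cherepanov, Zh. Eksp. Teor. Fiz. **81**, 1022 (1981).
14. V. S. Letokhov, Sov. Phys. JETP **26**, 835 (1968).
15. A. C. Selden, arXiv:1005.0742.
16. E. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007).
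17. D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972); H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
18. A. Yu. Zyuzin and B. Z. Spivak, Sov. Phys. JETP **66**, 560 (1987); R. Pnini and B. Shapiro, Phys. Rev. B **39**, 6986 (1989).
19. T. Wellens and B. Grémaud, arXiv:0905.3145.
20. J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chap. 6.
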